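\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cA}{\mathcal{A}}

\title{Sharp estimates for average orders of automorphism groups\\ of bilinear maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ and $W$ be vector spaces of dimensions $n$ and $m$ over $\F_q$. Bl\"aser, Li, Qiao and Rogovskyy showed that a general, symmetric or alternating bilinear map $V\times V\to W$ has on average at most $q-1+q^{-\Omega(n^2)}$ automorphisms, provided that $n$ is large and $m$ is linear in $n$. We remove both hypotheses. We determine exactly when the average is asymptotic to $q-1$, and in all such cases we find the error term up to an absolute constant factor.

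As an application we solve their problem of finding an analogue, for matrix spaces, of Wright's theorem on unlabelled graphs. For example, when $n\geq 7$ and $q^n\to\infty$, the number of congruence classes of $m$-dimensional spaces of $n\times n$ alternating matrices is asymptotic to the number of such spaces divided by $|\PGL(n,q)|$ precisely when $3\le m\le\binom n2-3$.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $q$ be a prime power, $V=\F_q^n$ with $n\ge2$, and $W=\F_q^m$. Let $E$ be one of the spaces $\M=\M(n,q)$, $\S=\S(n,q)$ and $\Lambda=\Lambda(n,q)$ of all, symmetric and alternating bilinear forms on $V$, and put $d=\dim E$. Then $E\otimes W$ is the space of bilinear maps $\varphi:V\times V\to W$ of the corresponding kind. An \emph{automorphism} of $\varphi$ is a pair $(P,Q)\in\GL(V)\times\GL(W)$ with $\varphi(Pu,Pv)=Q\varphi(u,v)$ for all $u,v$. The $q-1$ scalar pairs $(\alpha,\alpha^2)$ are always automorphisms. We write $h_E(n,m,q)$ for the average number of automorphisms of an element of $E\otimes W$.

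Bl\"aser, Li, Qiao and Rogovskyy \cite[Theorem 1.1]{BLQR} proved that
\[
h_E(n,m,q)\le q-1+q^{-\Omega(n^2)}
\]
when $m=\lceil Cn+R\rceil$ for constants $C>0$ and $R$, and $n$ is large. Su and Xia \cite[Proposition 3.1]{SX} give a version for $E=\Lambda$ that is uniform in $an\le m\le bn$. Such estimates are used in the recent asymptotic enumeration of finite groups \cite{LQ26,SX}.

We treat all $n$, $m$ and $q$. The following table defines an integer $r_1$ and the \emph{admissible} pairs $(n,m)$.
\[
\begin{array}{c|c|c|l}
E&d&r_1&\text{admissible pairs}\\ \hline
\M&n^2&2n-2&n\ge3,\ 2\le m\le d-2\\
\S&n(n+1)/2&n-1&n\ge4,\ 3\le m\le d-3\\
\Lambda&n(n-1)/2&n-2&n\ge7,\ 3\le m\le d-3;\quad\text{or } n=6,\ 4\le m\le 11
\end{array}
\]
Write $x_+=\max\{x,0\}$. For an admissible pair with $m\le d/2$, let
\begin{equation}\label{eq:delta}
\delta=\delta(n,m)=mr_1-2(n-1)-\Big\lfloor\frac{(2m+2r_1-d)_+^2}{8}\Big\rfloor,
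\end{equation}
except in the following eight cases, where $\delta$ takes the value shown.
\[
\begin{array}{c|cc|cccccc}
E&\S&\S&\Lambda&\Lambda&\Lambda&\Lambda&\Lambda&\Lambda\\
(n,m)&(4,3)&(4,5)&(6,4)&(6,5)&(6,6)&(6,7)&(7,3)&(8,3)\\ \hline
\delta&2&4&3&6&8&9&2&3
\end{array}
\]
For $m>d/2$ put $\delta(n,m)=\delta(n,d-m)$. The right side of \eqref{eq:delta} is nondecreasing in $m\le d/2$, and $\delta\ge\max\{2,n-5\}$ in all cases.

Throughout, the constants implied by $O$, $\Omega$ and $\Theta$ are absolute unless a subscript says otherwise. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $n\ge2$ and $m\ge1$.
\begin{enumerate}
\item If $m\le d/2$ and $(n,m)$ is admissible, then
\[
\frac{h_E(n,m,q)}{q-1}=1+\Theta\big(q^{-\min\{\delta(n,m),\ d-2m+1\}}\big).
\]
\item If $m>d/2$ and $(n,\lfloor d/2\rfloor)$ is admissible, then $h_E(n,m,q)/(q-1)=1+\Theta\big(q^{\lfloor(m-d/2)^2\rfloor}\big)$.
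\item In all other cases, $h_E(n,m,q)/(q-1)=1+\Omega(1)$.
\end{enumerate}
Consequently, $h_E(n,m,q)\sim q-1$ along a sequence of triples $(n,m,q)$ if and only if $(n,m)$ is eventually admissible and $q^{d-2m+1}\to\infty$.
\end{theorem}

In the range $m\sim Cn$ of \cite{BLQR}, the true exponent is therefore $(\min\{C,\frac12\}+o(1))n^2$ for $\S$ and $\Lambda$, and twice this for $\M$. Away from $m=d/2$ we also find the leading constant.

\begin{theorem}\label{thm:constant}
Let $c=2$ if $E=\M$ and $q$ is odd, and let $c=1$ otherwise. As $n\to\infty$, uniformly in $q$ and in admissible $m\le d/2-3n$,
\[
h_E(n,m,q)-(q-1)\sim\Big(c+\frac{q-1-c}{q^m}\Big)q^{2n-1-mr_1}+\frac{(q^m-1)(q^m-q^{m-1}-1)}{q^{d}}.
\]
\end{theorem}

\subsection{Application 1: Wright's theorem for matrix spaces}

Wright \cite{Wri} found the exact range of $m$ in which the number of unlabelled graphs with $n$ vertices and $m$ edges is asymptotic to the number of labelled ones divided by $n!$. For the linear analogue, let $g(E,m)$ be the number of orbits of $\GL(V)$, acting by congruence, on the set $\Gr(E,m)$ of $m$-dimensional subspaces of $E$. In \cite[Section 1.3]{BLQR} this number is estimated for $m=\Theta(n)$, and relaxing that restriction is posed as an open problem. We obtain the exact range.

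\begin{theorem}\label{thm:space}
Let $n\geq 2$ and $0\le m\le d$. If $(n,m)$ is admissible, then
\[
g(E,m)=\frac{\binom dm_q}{|\PGL(n,q)|}\Big(1+\Theta\big(q^{-\delta(n,m)}\big)\Big).
\]
Otherwise the factor in parentheses is $1+\Omega(1)$.
\end{theorem}

The asymptotic formula in \cite[Theorem 1.5]{BLQR} has an extra factor $q^{m^2}/|\GL(m,q)|$. The argument given there proves an upper bound, and Theorem~\ref{thm:space} shows that the correct factor is $1$.

Automorphisms of random alternating matrix spaces were studied in \cite{LQ17,BLQW}, and the bound $q^{O(n+m)}$ for almost all spaces is proved in \cite{BLQW}. For $m=\Theta(n)$ this was lowered to $4(q-1)$ in \cite[Corollary 1.6]{BLQR}. The authors of \cite{BLQR} expect that only scalars remain once $n$, $m$ and $q$ are moderately large. The next statement confirms this, and applies also to $q=2$.

\begin{corollary}\label{cor:fraction}
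Let $(n,m)$ be admissible. All but a fraction $O(q^{-\delta(n,m)})$ of the spaces in $\Gr(E,m)$ are stabilised only by scalar matrices. The same holds if spaces are counted up to congruence.
\end{corollary}

Two earlier works are close to ours in method. Helleloid and Martin \cite{HM} combine Burnside's lemma with estimates for numbers of invariant subspaces. They show that almost all orbits on subspaces of certain modules are regular, with subspaces of all dimensions counted together. Guralnick and Lawther \cite{GL} determine generic stabilisers on Grassmannians of irreducible modules over algebraically closed fields, where small exceptional cases such as ours also occur. From them we take the ideas of comparing the dimension of a conjugacy class with the codimension of a fixed locus, and of reducing to the smallest $m$. For generic stabilisers it is essentially enough to consider elements of prime order. An average order involves all elements, and we also need the exact exponent and uniformity in $n$ over a fixed field.

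\subsection{Application 2: groups and algebras of a given type}

For an odd prime $p$, the groups $G$ of class $2$ and exponent $p$ with $G/[G,G]\cong\Z_p^n$ and $[G,G]\cong\Z_p^m$ are counted by $g(\Lambda(n,p),m)$; see \cite{Hig} and \cite[Proposition 4.2]{BLQR}. Likewise, an $\F_q$-algebra $A$ with $A^3=0$ is determined by its multiplication $A/A^2\times A/A^2\to A^2$. So those with $\dim A/A^2=n$ and $\dim A^2=m$ are counted by $g(\M(n,q),m)$, and the commutative ones by $g(\S(n,q),m)$. Theorem~\ref{thm:space} thus gives an asymptotic formula, with a sharp error term, for each admissible type $(n,m)$ separately.

\paragraph{Organisation of the paper.} Section~\ref{sec:prep} reformulates the problem as Theorem~\ref{thm:technical} and develops estimates for invariant subspaces. Section~\ref{sec:proof} proves Theorem~\ref{thm:technical}, and Section~\ref{sec:deduce} deduces the results above.

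\section{Preliminary}\label{sec:prep}

\paragraph{Notations.} Partitions are written in nonincreasing order, padded with zeros when needed, and added componentwise. For partitions of the same number, $e\preceq e'$ means that $e_1+\dots+e_j\le e'_1+\dots+e'_j$ for all $j$. We freely use the bounds
\[
\tfrac14q^{n^2}\le|\GL(n,q)|\le q^{n^2},\qquad q^{m(d-m)}\le\binom dm_q\le4q^{m(d-m)}.
\]

\subsection{Bilinear maps and matrix spaces}

For $P\in\GL(V)$, let $T_P$ be the operator $B\mapsto B(P\,\cdot\,,P\,\cdot\,)$ on $E$. Let $N(m)$ be the number of pairs consisting of a nonidentity element of $\PGL(V)$ and a space $\cA\in\Gr(E,m)$ that it stabilises. Burnside's lemma gives
\begin{equation}\label{eq:burnside}
|\PGL(n,q)|\cdot g(E,m)=\binom dm_q+N(m).
\end{equation}
An operator is similar to its transpose, so $N(m)=N(d-m)$. Our main task is to prove the following.

\begin{theorem}\label{thm:technical}
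Let $0\le m\le d/2$. If $(n,m)$ is admissible, then $N(m)$ and $\sum_{j\le m}N(j)$ are both $\Theta(q^{m(d-m)-\delta(n,m)})$. Otherwise $N(m)=\Omega(q^{m(d-m)})$.
\end{theorem}

\subsection{Conjugacy classes and invariant subspaces}

Let $T$ be an operator on $\F_q^d$. For $\lambda\in\overline{\F}_q$ and $i\ge1$, let $e_{\lambda,i}(T)$ be the number of Jordan blocks of $T$ with eigenvalue $\lambda$ and size at least $i$. The nonzero numbers $e_{\lambda,i}(T)$ form a partition $e(T)=(e_1,\dots,e_K)$ of $d$. It is dual to the partition formed by the degrees of the invariant factors. In particular, $e_1$ is the largest dimension of an eigenspace over $\overline\F_q$, and $K$ is the degree of the minimal polynomial. We use three standard facts.
\begin{itemize}
\item The space of maps intertwining $T'$ with $T$ has dimension $\sum_{\lambda,i}e_{\lambda,i}(T')e_{\lambda,i}(T)$.
\item At least a fraction $4^{-K}$ of the operators commuting with $T$ are invertible. Indeed, modulo its radical the commuting algebra is a product of matrix algebras, one for each distinct elementary divisor, and there are at most $K$ of these.
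\item The sum $e_1+\dots+e_j$ is the maximum of $\dim\ker F(T)$ over $F\in\overline\F_q[X]$ of degree $j$. Hence $e(T\oplus T')\preceq e(T)+e(T')$.
\end{itemize}

For a partition $e$ of $d$ and an integer $0\le m\le d/2$, define
\[
\Phi_m(e)=\max\Big\{\sum_ix_i(e_i-x_i)\ :\ x_i\in\Z_{\ge0},\ \sum_ix_i\le m\Big\},\qquad c_m(e)=m(d-m)-\Phi_m(e).
\]
The number $x_i(e_i-x_i)$ is the sum of the first $x_i$ terms of the sequence $e_i-1,e_i-3,\dots$. List the nonnegative terms of all these sequences as $w_1(e)\ge w_2(e)\ge\cdots$. There are at least $d/2$ of them, and
\begin{equation}\label{eq:weights}
\Phi_m(e)=w_1(e)+\dots+w_m(e).
\end{equation}
Thus there is a maximiser with $x_1\ge x_2\ge\cdots$, $x_i\le e_i$ and $\sum x_i=m$. By partial summation, $e\preceq e'$ implies $\Phi_m(e)\le\Phi_m(e')$.

The exponent in the next lemma is the one that occurs in Birkhoff's count of subgroups of abelian $p$-groups \cite{Bir}. We need control of the constants.

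\begin{lemma}\label{lem:count}
Let $e=e(T)$ have $K$ parts, and let $m\le d/2$.
\begin{enumerate}
\item $T$ has at most $\min\{20^K,(4K+4)^m\}\cdot q^{\Phi_m(e)}$ invariant subspaces of dimension at most $m$.
\item If $(T-\lambda)(T-\mu)=0$ for some $\lambda,\mu\in\F_q$, then $T$ has at least $q^{\Phi_m(e)}$ invariant subspaces of dimension $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T'$ be the restriction of $T$ to such a subspace. The numbers $e_{\lambda,i}(T')$ vanish whenever $e_{\lambda,i}(T)$ does. They therefore form a vector $x\in\Z_{\ge0}^K$ with $\sum x_i\le m$, which determines $T'$ up to similarity. Put $f(x)=\sum x_i(e_i-x_i)$. Dividing the number of intertwining maps by the number of automorphisms of $T'$ gives
\begin{equation}\label{eq:given-x}
\#\{\text{invariant subspaces with vector }x\}\le4^{\min\{K,m\}}q^{f(x)}.
\end{equation}
There are at most $(K+1)^m$ vectors $x$, which gives the second bound.

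For the first, split all $x\in\Z_{\ge0}^K$ with $\sum x_i\le m$ into classes modulo $2$, and let $x'$ maximise $f$ in one class. If $x=x'+2z$ is in that class, the midpoint $x'+z$ satisfies the same constraints. So
\[
\Phi_m(e)\ge f(x'+z)=\tfrac12\big(f(x)+f(x')\big)+\|z\|^2\ge f(x)+\|z\|^2.
\]
Hence $\sum_xq^{f(x)}\le\big(2\sum_{j\in\Z}2^{-j^2}\big)^Kq^{\Phi_m(e)}\le5^Kq^{\Phi_m(e)}$.

(2) Take a maximiser $(x_1,x_2)$ as described after \eqref{eq:weights}. If $T$ is diagonalisable, choose a subspace of dimension $x_i$ in the $i$th eigenspace. Otherwise $R=T-\lambda$ has square zero, nullity $e_1$ and rank $e_2$. Choose $X\le\operatorname{im}R$ of dimension $x_2$, then $Y$ of dimension $x_1$ with $X\le Y\le\ker R$, and then a complement $U/Y$ to $\ker R/Y$ in $R^{-1}(X)/Y$. The resulting spaces $U$ are distinct, invariant and of dimension $m$. Their number is at least $q$ to the power
\[
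x_2(e_2-x_2)+(x_1-x_2)(e_1-x_1)+x_2(e_1-x_1)=\Phi_m(e).\qedhere
\]
\end{proof}

The next lemma will let us pass from the smallest $m$ to all $m$. For $0\le r,m\le d/2$ put
\[
\gamma(r,m)=mr-\tfrac18(2m+2r-d)_+^2.
\]

\begin{lemma}\label{lem:compare}
Let $1\le r,m\le d/2$ be integers, and let $e$ be a partition of $d$ with $e_1\le d-r$.
\begin{enumerate}
\item $c_m(e)\ge c_m((d-r,r))=\lceil\gamma(r,m)\rceil\ge mr(1-r/d)$.
\item If $r\le r'\le d/2$, then $\gamma(r',m)-\gamma(r,m)$ is nondecreasing in $m$.
\item Suppose that $e$ has at least three parts, and put $\Delta_m=c_m(e)-\lceil\gamma(r,m)\rceil$. Then $\Delta_m\ge\Delta_{m-1}$, unless $m=d/2$ and $r$ is odd. In that case $\Delta_m\ge\Delta_{m-1}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality holds because $e\preceq(d-r,r)$. Put $u=2m+2r-d$. For the partition $(d-r,r)$ and $x=(m-j,j)$ we have $m(d-m)-f(x)=mr-j(u-2j)$. Since $u\le2m$, the maximum of $j(u-2j)$ over integers $0\le j\le m$ is $\lfloor u_+^2/8\rfloor$. Finally, $u\le2r$, and $(d-2m)(d-2r)\ge0$ gives $u\le4mr/d$. So $u_+^2/8\le mr^2/d$.

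(2) With $u'=2m+2r'-d$, the derivative in $m$ is $r'-r-\frac12(u'_+-u_+)\ge0$.

(3) We have $\Delta_m-\Delta_{m-1}=w^0-w$, where $w^0=w_m((d-r,r))$ and $w=w_m(e)$. A part $a$ supplies at least $(a-v)/2$ terms that are at least a given integer $v\ge0$. Using the first part alone, and then both parts, we get
\[
w^0\ge\max\{d-r-2m+1,\ \lceil d/2\rceil-m\}.
\]
Suppose that $w_1(e),\dots,w_m(e)$ come from exactly $j$ parts, with $x_i$ of them from $e_i$. Then $w\le e_i-2x_i+1$ for each of these parts. If $j=1$, this gives $w\le d-r-2m+1$. If $j=2$, the two parts sum to at most $d-1$, so $2w\le d-2m+1$ and $w\le\lceil d/2\rceil-m$.

If $j\ge3$, then $w\le1+(d-2m)/3$. For $m<d/2$ this is less than $1+d/2-m$, so again $w\le\lceil d/2\rceil-m$. For $m=d/2$ it gives $w\le1$. Here $w^0\ge0$, and $w^0$ is odd if $r$ is even.
\end{proof}

\section{Average order of automorphism groups of matrix spaces}\label{sec:proof}

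We prove Theorem~\ref{thm:technical} in three steps. First we show, for every $n$, that no family of conjugacy classes contributes a larger power of $q$ than claimed. This gives the upper bound with a constant depending on $n$. A separate estimate for large $n$ then makes the constant absolute. Finally we exhibit classes that attain the bound.

\subsection{The exponent of a conjugacy class}

\paragraph{The setting.} Let $P\in\GL(V)$ be nonscalar, and write $e=e(T_P)$. Decompose $V=C_1\oplus\dots\oplus C_\ell$ into cyclic subspaces according to the invariant factors of $P$. Their dimensions $n_1\ge\dots\ge n_\ell$ form the \emph{type} of $P$. Put
\[
k=n_1,\qquad s=n-\ell,\qquad\eta=\sum_i\lfloor n_i/2\rfloor,\qquad D=n(n-1)-2\sum_j(j-1)n_j.
\]
The partition $e(P)$ has $k$ parts, its largest part is $n-s$, and the sum of the squares of its parts is $n^2-D$. Therefore
\begin{equation}\label{eq:D}
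k\le s+1,\qquad\eta\le s,\qquad\max\{ns,\ 2s(n-s),\ (k-1)(2n-k)\}\le D\le2ns.
\end{equation}
The conjugacy class of $P$ has between $q^D/4$ and $4^kq^D$ elements.

\paragraph{Bounding the eigenspaces.} The operator $T_P$ is a direct sum of \emph{blocks}. The block $E_{ii}$ consists of the forms of the given kind on $C_i$. For $i<j$, the block $E_{ij}$ consists of all bilinear forms on $C_i\times C_j$; it occurs twice if $E=\M$ and once otherwise.

\begin{lemma}\label{lem:blocks}
Over $\overline\F_q$, each eigenspace on $E_{ij}$, $i<j$, has dimension at most $n_j$. Each eigenspace on $E_{ii}$ has dimension at most $n_i$, $\lfloor n_i/2\rfloor+1$ or $\lfloor n_i/2\rfloor$, according as $E$ is $\M$, $\S$ or $\Lambda$. Hence $e_1\le d-\rho$, where
\[
\rho=D\quad(E=\M),\qquad\rho=D/2+s-\eta\quad(E=\S),\qquad\rho=D/2-\eta\quad(E=\Lambda).
\]
\end{lemma}

\begin{proof}
After scaling $P$ over $\overline\F_q$, we may assume that the eigenvalue is $1$. Let $v$ generate $C_i$. An invariant form $B$ on $C_i\times C_j$ is determined by $B(v,\cdot)$. This gives the bound $n_j$, also for $i=j$.

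An invariant form on $C_i$ is determined by the sequence $b_a=B(v,P^av)$, $a\in\Z$. This sequence satisfies a recurrence of order $n_i$ with nonzero extreme coefficients, so any $n_i$ consecutive terms determine it. For $\S$ and $\Lambda$ we have $b_{-a}=\pm b_a$, so $b_0,\dots,b_{\lfloor n_i/2\rfloor}$ determine $B$. For $\Lambda$ we also have $b_0=0$. The bounds for all blocks sum to $d-\rho$.
\end{proof}

To a nonzero block with bound $b$ in Lemma~\ref{lem:blocks}, attach the partition $(b,\dots,b,b')$ of its dimension, where $0\le b'<b$. Let $\bar e$ be the sum of these partitions. It depends only on the type, and
\[
e\preceq\bar e,\qquad\bar e_1=d-\rho.
\]

\paragraph{Counting the parameters.} The block $E_{11}$ depends only on the minimal polynomial of $P$, which has degree $k$. For $k\geq3$, call this polynomial \emph{special} if $E=\M$ and $E_{11}$ has an eigenspace of dimension greater than $2$, or if $E\neq\M$ and the partition of $E_{11}$ is neither $(1,1,\dots,1)$ nor $(2,1,\dots,1)$.

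\begin{lemma}\label{lem:special}
The number of special polynomials of degree $k$ is $O_k(q^{k-1})$ for $\M$, and $O_k(q^{k-2})$ for $\S$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_k$ be the roots. A \emph{coincidence} is an equality $\alpha_i\alpha_j=\alpha_{i'}\alpha_{j'}$ in which the multisets $\{i,j\}$ and $\{i',j'\}$ differ. It has a nonzero exponent vector in $\Z^k$. The polynomials having $a$ coincidences with linearly independent exponent vectors lie in a variety of dimension at most $k-a$, whose degree is bounded in terms of $k$. So there are $O_k(q^{k-a})$ of them. For $\M$, a special polynomial has a coincidence, and we are done.

For $\S$ and $\Lambda$, suppose that all coincidences have proportional exponent vectors. We show that the polynomial is not special. If the roots are distinct, the two sides of a coincidence have disjoint indices, so the line through its exponent vector determines it. Thus there is at most one coincidence, and the claim follows.

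If instead $\alpha_1=\alpha_2$, there is no coincidence among $\alpha_2,\dots,\alpha_k$. Each generalised eigenspace of $E_{11}$ is then a single Jordan block, except possibly the one for $\alpha_1^2$. That one consists of forms on a cyclic plane, so its partition is $(1)$, $(1,1,1)$ or $(2,1)$ by Lemma~\ref{lem:blocks}.
\end{proof}

Define
\[
t=\begin{cases}
0&\text{if $k=2$ and the roots of the minimal polynomial have ratio $\pm1$},\\
k-2&\text{if $k\ge3$, $E=\M$ and the minimal polynomial is special},\\
k-3&\text{if $k\ge3$, $E\ne\M$ and the minimal polynomial is special},\\
k-1&\text{otherwise.}
\end{cases}
\]
A minimal polynomial belongs to $O_n(1)$ conjugacy classes. Hence there are $O_n(q^{D+t+1})$ matrices with a given type and a given $t$, and they give $O_n(q^{D+t})$ elements of $\PGL(V)$. In view of Lemma~\ref{lem:count}, we put
\[
\sigma_m=c_m(e)-D-t,
\]
and aim to show that $\sigma_m\ge\delta(n,m)$.

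\paragraph{The reference classes.} If $k=2$, the type is $(2^s,1^{n-2s})$ and $D=D_s:=2s(n-s)$. Also $\rho=r_s$, where
\[
r_s=2s(n-s)\quad(\M),\qquad r_s=s(n-s)\quad(\S),\qquad r_s=s(n-s-1)\quad(\Lambda).
\]
This agrees with the earlier definition of $r_1$. We have $r_s\ge r_1$, and $d-2r_s$ is at least $0$, $n/2$ and $(n-1)/2$ in the three cases. Put
\[
\Gamma_s(m)=\gamma(r_s,m)-D_s,\qquad\delta_s(m)=\lceil\Gamma_s(m)\rceil.
\]
Thus $\delta_1(m)$ is the right side of \eqref{eq:delta}. For $\S$ with $n=4$ and $m=3,4,5$, the values of $\delta_1$ are $3,4,5$ and those of $\delta_2$ are $2,4,4$. For $\Lambda$ with $n=6$ and $m=4,\dots,7$, the values of $\delta_1$ are $6,9,11,12$ and those of $\delta_3$ are $3,6,8,9$.

Let $s_0=n/2$ in these two cases, and $s_0=1$ otherwise. Then $\delta(n,m)=\delta_{s_0}(m)$, except that $\delta(n,3)=\delta_1(3)-1$ for $\Lambda$ with $n=7,8$. In all cases $\delta(n,m)\le\delta_1(m)$. Lemma~\ref{lem:compare}(3) gives the following rule.

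\begin{quote}
$(*)$ Suppose that $e$ has at least three parts and $e_1\le d-r_{s_0}$. Then $\sigma_m-\delta_{s_0}(m)$ is nondecreasing in $m\le d/2$, apart from a possible drop by $1$ at $m=d/2$. There is no drop for $\M$, for $\S$ with $n=4,5$, or for $\Lambda$ with $n=6,7,8$, because there $d$ is odd or $r_{s_0}$ is even.
\end{quote}

\paragraph{Quadratic minimal polynomials.}

\begin{proposition}\label{prop:quadratic}
If $(n,m)$ is admissible, $m\le d/2$ and $k=2$, then $\sigma_m\ge\delta(n,m)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compare}(1) gives $\sigma_m\ge\delta_s(m)-t$. If $t=1$, then $P$ is diagonalisable over $\overline\F_q$ with eigenvalues $\alpha,\beta$ of multiplicities $n-s,s$. The products $\alpha^2,\alpha\beta,\beta^2$ are distinct, so $e$ is known exactly.

Suppose that $s=1$. We show that $\sigma_m\ge\delta_1(m)$, and may assume that $t=1$. For $\M$ and $\S$ we have $e=(d-r_1-1,r_1,1)$. The last part contributes nothing to $\Phi_m(e)$, and some maximiser has $x_1\ge1$. So $\Phi_m(e)\le\Phi_m((d-r_1,r_1))-1$, as required. For $\Lambda$ we have $e=(d-r_1-1,r_1+1)$ and $\gamma(r_1+1,3)\ge\gamma(r_1,3)+1$, so Lemma~\ref{lem:compare}(1) and (2) apply.

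Suppose that $s\ge2$. Then $r_s\ge r_{s_0}$. By Lemma~\ref{lem:compare}(2), the inequality $\Gamma_s(m_0)-t\ge\Gamma_{s_0}(m_0)$ implies the claim for all $m\ge m_0$.
\begin{itemize}
\item For $\M$ we have $\Gamma_s(2)\ge D_s-2\ge4n-10$ and $\Gamma_1(2)\le2n-2$. This leaves only $n=4$, $t=1$.
\item For $\S$ with $n\ge5$ we have $\Gamma_s(3)\ge r_s-\frac98\ge2n-\frac{41}8$ and $\Gamma_1(3)=n-1$. For $n=4$ we have $s=s_0$. This leaves only $n\in\{4,5\}$, $t=1$.
\item For $\Lambda$ with $n\ge9$ we have $\Gamma_1(3)=n-4$ and
\[
\Gamma_s(3)\ge s(n-s-3)-\tfrac12\ge\min\{2n-10,\ n(n-6)/4\}-\tfrac12\ge n-3.
\]
\item For $\Lambda$ with $n=8$ and $s=2,3,4$, we have $\delta_s(3)=6,6,4$ and $\Gamma_s(4)=16,16,14$. This suffices, since $\delta(8,3)=3$ and $\Gamma_1(4)=10$.
\item For $\Lambda$ with $n=7$ and $s=2,3$, we have $\delta_s(3)=4,2$ and $\Gamma_s(4)=\frac{87}8,\frac{71}8$. Since $\delta(7,3)=2$ and $\Gamma_1(4)=8$, this leaves only $s=3$, $t=1$.
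\item For $\Lambda$ with $n=6$ we have $\Gamma_2=\Gamma_3+2$. This leaves only $s=3$, $t=1$.
\end{itemize}
In the five remaining cases we compute $\sigma_m$ from \eqref{eq:weights}.
\[
\begin{array}{ccc|c|c|c|c|c}
E&n&s&e&D+t&m&\sigma_m&\delta(n,m)\\ \hline
\M&4&2&(8,4,4)&9&2&7&6\\
\S&4&2&(4,3,3)&9&3&5&2\\
\S&5&2&(6,6,3)&13&3&10&4\\
\Lambda&6&3&(9,3,3)&19&4&5&3\\
\Lambda&7&3&(12,6,3)&25&3,\ 4&2,\ 11&2,\ 8
\end{array}
\]
Rule $(*)$ covers all larger $m$.
\end{proof}

\paragraph{Minimal polynomials of higher degree.}

\begin{proposition}\label{prop:higher}
If $(n,m)$ is admissible, $m\le d/2$ and $k\ge3$, then $\sigma_m\ge\delta(n,m)$.
\end{proposition}

\begin{proof}
The dimension of $E_{11}$ is at least three times its bound in Lemma~\ref{lem:blocks}. So the minimal polynomial of $T_P$ has degree at least $3$, that is, $e$ has at least three parts. From $D\ge4n-6$ and $\eta\le\min\{s,n/2\}$ we get $\rho\ge\max\{r_{s_0},n-1\}$. In particular, $(*)$ applies.

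\medskip\noindent\emph{The case $E=\M$.} Since $\Phi_2(e)\le2e_1-2$, we have $c_2(e)\ge2D-2$. Hence
\[
\sigma_2\ge D-2-t\ge(k-1)(2n-k-1)-2\ge4n-10.
\]
For $n\ge4$ this is at least $2n-2=\delta(n,2)$. For $n=3$, either $t=1$ or $e_1\le2$, and either improves the bound to $\sigma_2\ge3=\delta(3,2)$. Now apply $(*)$.

\medskip\noindent\emph{An estimate for $\S$ and $\Lambda$ at $m=3$.} We have
\[
\Phi_3(e)=\max\{3e_1-9,\ 2e_1+e_2-5,\ e_1+e_2+e_3-3\}.
\]
Put $L=\Phi_3(e)-(3\bar e_1-9)+t-(k-1)$, so that
\begin{equation}\label{eq:sigma3}
\sigma_3=3\rho-D-(k-1)-L.
\end{equation}
From $e\preceq\bar e$ and $t\le k-1$ we obtain
\begin{equation}\label{eq:L}
L\le6\ \text{ always},\qquad L\le4\ \text{ if }\bar e_1-\bar e_2\ge1,\qquad L\le2\ \text{ if }\bar e_1-\bar e_2\ge2.
\end{equation}
Moreover,
\begin{equation}\label{eq:L4}
L\le4\quad\text{if }k\ge4.
\end{equation}
Indeed, if the minimal polynomial is special, then $t=k-3$. If it is not, the three largest parts of the partition of $E_{11}$ sum to at most $4$, while the bound for $E_{11}$ in Lemma~\ref{lem:blocks} is at least $2$. So $e_1+e_2+e_3\le3\bar e_1-2$, and $\Phi_3(e)\le3\bar e_1-5$.

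\medskip\noindent\emph{The case $E=\S$.} Here $\sigma_3=D/2+3(s-\eta)-(k-1)-L$, where $s-\eta=\sum_i(\lceil n_i/2\rceil-1)$. We claim that $\sigma_3\ge2n-6$.

If $k\ge4$, then $D/2\ge3n-6$ and $3(s-\eta)\ge k-1$. So \eqref{eq:L4} gives $\sigma_3\ge3n-10\geq 2n-6$. Let $k=3$, so that $D/2\ge2n-3$ and $s-\eta\ge1$. If some $n_i\le2$, then $E_{ii}$ contributes $(1)$ or $(2,1)$ to $\bar e$, and $L\le4$. Otherwise $s-\eta\ge2$ and $L\le6$. The claim follows in both cases.

Now $2n-6$ equals $\delta(n,3)$ for $n=4,5$, and is at least $n=\delta(n,3)+1$ for $n\ge6$. So $(*)$ finishes this case.

\medskip\noindent\emph{The case $E=\Lambda$, $n=6$.} By $(*)$ it suffices to show that $\sigma_4\ge3$, that is, $\Phi_4(e)+D+t\le41$. The seven types are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\bar e&\Phi_4(\bar e)&D&\Phi_4(\bar e)+D+k-1\\ \hline
(3,1,1,1)&(7,4,4)&16&18&36\\
(3,2,1)&(6,5,4)&15&22&39\\
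(3,3)&(5,5,5)&14&24&40\\
(4,1,1)&(5,4,4,2)&12&24&39\\
(4,2)&(5,4,4,2)&12&26&41\\
(5,1)&(3,3,3,3,3)&8&28&40\\
(6)&(3,3,3,3,3)&8&30&43
\end{array}
\]
For type $(6)$, either $t=3$ or $\Phi_4(e)\le1$, so the bound holds there too.

\medskip\noindent\emph{The case $E=\Lambda$, $n\ge7$.} We first show that $\sigma_3\ge\delta(n,3)$. Define a function of the type by
\[
\theta=D/2-3\eta-n-k+5.
\]
Then $\sigma_3=n-4+\theta-L$ by \eqref{eq:sigma3}. So we need $\theta\ge L-1$ for $n=7,8$, and $\theta\ge L$ for $n\ge9$.

For the one-part types $(3),\dots,(7)$, the values of $\theta$ are $-1,-3,-1,-1,3$. For $(k)$ with $k\ge8$ we have $\theta\ge5$. Appending a last part $b$ to a type with parameter $s$ raises $D/2$ by $bs+\binom b2$. It therefore raises $\theta$ by $s-1$ if $b=1$, by $2s-4$ if $b=2$, and by at least $b(s-1)$ if $b\ge3$. If the original type has $n\ge7$ and $k\ge3$, the increase is positive, since $s\ge2$, and $s\ge n/2$ when $b\ge2$.

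Every type with $n\ge7$ and $k\ge3$ arises by appending parts to a \emph{minimal} one, that is, one whose size falls below $7$ when its last part is removed. The minimal types with $k=3$ are
\[
\begin{array}{c|cccccc}
\text{type}&(3,1,1,1,1)&(3,2,1,1)&(3,2,2)&(3,3,1)&(3,3,2)&(3,3,3)\\ \hline
\theta&3&3&1&5&6&11
\end{array}
\]
The first three and their extensions have at least two one-dimensional blocks, so $L\le2$ by \eqref{eq:L}. For the last three and their extensions we use $L\le6$. The required inequalities follow.

For $k\ge4$ we have $L\le4$. The minimal types are
\[
\begin{array}{c|ccccccc}
\text{type}&(4,1,1,1)&(4,2,1)&(4,2,2)&(4,3)&(5,2)&(6,1)&(7)\\ \hline
\theta&3&2&3&3&3&3&3
\end{array}
\]
together with $(4,4)$, $(5,1,1)$, $(5,b)$ for $b\ge3$, $(6,b)$ for $b\ge2$, and $(k)$ for $k\ge8$, all of which have $\theta\ge5$. Apart from the type $(4,2,1)$ itself, we thus have $\theta\ge3$ for $n=7,8$ and $\theta\ge4$ for $n\ge9$. For $(4,2,1)$ we have $\bar e=(7,6,5,3)$, so $L\le3$. This proves that $\sigma_3\ge\delta(n,3)$.

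Next apply Lemma~\ref{lem:compare}(3) with $r=n-1$ and $m=4$. Since $8+2(n-1)\le d$, it gives $\sigma_4-\sigma_3\ge n-1$, whereas $\delta_1(4)-\delta_1(3)=n-2$. So $\sigma_4\ge\delta_1(4)$ for $n=7,8$, and $\sigma_4\ge\delta_1(4)+1$ for $n\ge9$. Rule $(*)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:technical}}

\paragraph{Large $n$.} In large dimension only the matrices with $s=1$ matter.

\begin{proposition}\label{prop:large}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$, $(n,m)$ is admissible and $m\le d/2$, then the matrices with $s\ge2$ contribute at most $q^{m(d-m)-\delta-\Omega(mn)}$ to $\sum_{j\le m}N(j)$.
\end{proposition}

\begin{proof}
Fix $s\ge2$. There are at most $2^s$ types, since the numbers $n_i-1$ form a partition of $s$. A class of a given type is determined by its smallest invariant factor and the quotients of successive invariant factors. These are monic polynomials of prescribed degrees with sum $k\le s+1$. So there are at most $2^sq^{s+1}$ classes, each of size at most $4^{s+1}q^D$. By Lemma~\ref{lem:count}(1) with $K\le n^2$, their total contribution is at most
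\[
\max_P\,q^{m(d-m)-c_m(e)+D+O(s+m\log n)}.
\]
It suffices to show that $c_m(e)-D-\delta\ge mns/200$ for large $n$, and then to sum over $s$.

Let $\kappa=2$ for $\M$ and $\kappa=1$ otherwise, so that $\kappa m\ge3$. By \eqref{eq:delta}, \eqref{eq:D} and Lemma~\ref{lem:blocks},
\[
\delta\le(\kappa m-2)n,\qquad\max\{ns,4n-8\}\le D\le2ns,\qquad\rho\ge(1-2/n)\kappa D/2.
\]
The terms $o(1)$ below tend to zero as $n\to\infty$, uniformly in all other parameters.

Suppose that $m\le\sqrt n$. From $\Phi_m(e)\le me_1$ we get $c_m(e)\ge m(\rho-m)\ge(1-o(1))\kappa mD/2$. Since $\kappa m-2\ge\kappa m/3$ and $n\le(1+o(1))D/4$,
\[
c_m(e)-D-\delta\ge\big(\tfrac14-o(1)\big)(\kappa m-2)D\ge mns/13.
\]

Suppose that $m>\sqrt n$, and take $r=\lceil\kappa n(3/2+s/100)\rceil$. For large $n$ we have $r\le d/40$. We also have $r\le\rho$, because $D/2\ge\frac9{10}(2n-4)+\frac1{20}ns$. Lemma~\ref{lem:compare}(1) gives
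\[
c_m(e)\ge\tfrac{39}{40}mr\ge\kappa mn+mns/110.
\]
This is enough, since $\delta\le\kappa mn$ and $D\le2ns=o(mns)$.
\end{proof}

\paragraph{Classes that attain the bound.}

\begin{proposition}\label{prop:lower}
Let $n\ge2$, $1\le m\le d/2$ and $s\in\{1,\lfloor n/2\rfloor\}$. Then $N(m)\ge\frac18q^{m(d-m)-\delta_s(m)}$.
\end{proposition}

\begin{proof}
Let $P$ be the permutation matrix of a product of $s$ disjoint transpositions. For $\M$ and $\S$, the involution $T_P$ permutes the standard basis of $E$ with exactly $r_s$ cycles of length $2$. For $\Lambda$ with $s=\lfloor n/2\rfloor$, it negates $s$ basis vectors and, up to sign, interchanges the others in $r_s$ pairs. For $\Lambda$ with $s=1$, let $P$ be a transvection instead. Then $T_P-1$ has square zero and rank $n-2$.

In every case and every characteristic, $e=(d-r_s,r_s)$ and Lemma~\ref{lem:count}(2) applies. The class of $P$ has at least $q^{D_s}/4$ elements. Its eigenvalues lie in $\{\pm1\}$, so it maps at most two-to-one into $\PGL(V)$. Now use Lemma~\ref{lem:compare}(1).
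\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $(n,m)$ be admissible. By Lemma~\ref{lem:count}(1) and Propositions~\ref{prop:quadratic} and~\ref{prop:higher}, the matrices with a given type and a given $t$ contribute $O_n(q^{m(d-m)-\delta})$ to $\sum_{j\le m}N(j)$. This proves the upper bound for $n<n_0$.

For $s=1$ the constant in this estimate is absolute. Indeed, there are $O(q^{t+1})$ classes, each of size at most $16q^D$. Also $e$ has at most four parts, because $T_P$ is a restriction of the tensor square of an operator with a quadratic minimal polynomial. Together with Proposition~\ref{prop:large}, this proves the upper bound for $n\ge n_0$.

The lower bound follows from Proposition~\ref{prop:lower} with $s=s_0$, except for two pairs with $E=\Lambda$. For $(7,3)$ we take $s=3$, since $\delta_3(3)=2$. For $(8,3)$, consider the diagonalisable matrices with two eigenvalues in $\F_q^\times$, each of multiplicity $4$. They give at least $(q-2)q^{32}/8$ elements of $\PGL(V)$, and each has an eigenspace of dimension $16$ on $E$. Hence $N(3)\ge(q-2)q^{32+39}/8=\Omega(q^{75-3})$ for $q\ge3$. The single case $q=2$ only affects the constant, as $N(3)>0$.

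Now let $(n,m)$ be inadmissible. The case $m=0$ is clear. If $m=1$, or if $m=2$ and $E\ne\M$, then $\delta_1(m)\le mr_1-2(n-1)\le0$. The remaining pairs are as follows.
\[
\begin{array}{c|c|c|ccccc}
E&\M&\S&\Lambda&\Lambda&\Lambda&\Lambda&\Lambda\\
(n,m)&(2,2)&(3,3)&(4,3)&(5,3)&(5,4)&(5,5)&(6,3)\\ \hline
\delta_{\lfloor n/2\rfloor}(m)&0&0&-4&-2&0&0&-1
\end{array}
\]
In each case Proposition~\ref{prop:lower} gives $N(m)\ge q^{m(d-m)}/8$.
\end{proof}

\section{Proofs of the main results}\label{sec:deduce}

\subsection{Proof of Theorem~\ref{thm:space} and Corollary~\ref{cor:fraction}}

Theorem~\ref{thm:space} follows from \eqref{eq:burnside}, Theorem~\ref{thm:technical} and the symmetry $N(m)=N(d-m)$.

At most $N(m)$ spaces have a nontrivial stabiliser in $\PGL(V)$. An orbit with stabiliser of order $b\ge2$ contributes $(1-1/b)|\PGL(V)|$ to $N(m)$, so there are at most $2N(m)/|\PGL(V)|$ such orbits. Corollary~\ref{cor:fraction} follows. \qed

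\subsection{Proof of Theorem~\ref{thm:main}}

View $\varphi\in E\otimes W$ as a linear map $W^*\to E$. Its orbit under $\GL(W)$ is determined by its image, so the number of isomorphism classes of bilinear maps is $\sum_{j\le m}g(E,j)$. Burnside's lemma and \eqref{eq:burnside} give
\begin{equation}\label{eq:h}
\frac{h_E(n,m,q)}{q-1}=a+\frac{|\GL(m,q)|}{q^{dm}}\sum_{j\le m}N(j),\qquad\text{where}\quad a=\frac{|\GL(m,q)|}{q^{dm}}\sum_{j\le m}\binom dj_q.
\end{equation}
Terms with $j>d$ are zero.

The number $a$ is the average order of the stabiliser of $\varphi$ in $\GL(W)$, and its $j$th term comes from the maps of rank $j$. Let $m\ge2$. The stabiliser is trivial if $j=m$, and has order at least $2$ if $j<m$. So $a-1$ is within a factor $2$ of the sum of the terms with $j<m$. Therefore
\begin{equation}\label{eq:a}
a-1=\begin{cases}\Theta(q^{2m-d-1})&\text{if }m\le d/2,\\ \Theta(q^{\lfloor(m-d/2)^2\rfloor})&\text{if }m>d/2.\end{cases}
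\end{equation}

In case (1), the second summand in \eqref{eq:h} is $\Theta(q^{-\delta})$ by Theorem~\ref{thm:technical}. In case (2), that theorem and the symmetry of $N$ give $\sum_jN(j)=O(q^{\lfloor d^2/4\rfloor})$, so the second summand is $O(a-1)$. In case (3), either $m\ge2$ and $m>d/2$, and we use \eqref{eq:a}; or $m\le d$ and $(n,m)$ is inadmissible, and we use $N(m)=\Omega(q^{m(d-m)})$.

For the final assertion, necessity follows from the lower bounds just proved. Conversely, if $q^{d-2m+1}\to\infty$, then eventually $m\le d/2$, and $q^n\to\infty$. For admissible pairs this gives $q^\delta\to\infty$, because $\delta\ge\max\{2,n-5\}$. \qed

\subsection{Proof of Theorem~\ref{thm:constant}}

We evaluate both summands of \eqref{eq:h}. First, $a=\sum_{Q\in\GL(W)}q^{-d\rk(Q-1)}$. Exactly $(q^m-1)(q^m-q^{m-1}-1)/(q-1)$ matrices $Q$ have $\rk(Q-1)=1$, and $O(q^{2mj-j^2})$ have $\rk(Q-1)=j$. Since $d-2m\ge6n$, the terms with $j\ge2$ are negligible. So $(q-1)(a-1)$ is asymptotic to the second term in the theorem.

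In the other summand, Proposition~\ref{prop:large} lets us restrict to $s=1$. Each such element of $\PGL(V)$ has a unique lift $P$ with $\rk(P-1)=1$. These lifts form $q-1$ conjugacy classes, each of size $(1+o(1))q^{2n-1}/(q-1)$. We compute the codimension $d-e_1$ of the fixed space of $T_P$.
\begin{itemize}
\item Let $P=\operatorname{diag}(\alpha,1,\dots,1)$ with $\alpha\ne0,1$. The codimension is $r_1$ if $\alpha=-1$ and $E\neq\Lambda$, and $r_1+1$ otherwise.
\item Let $P$ be the transvection $u\mapsto u+\psi(u)v$, where $\psi(v)=0$. A form $B$ is fixed exactly when $B(v,\cdot)=\beta\psi$ and $B(\cdot,v)=-\beta\psi$ for some $\beta\in\F_q$. The codimension is $r_1+1$ if $E=\S$ and $q$ is odd, and $r_1$ otherwise.
\end{itemize}
Thus $c$ classes have codimension $r_1$, and the other $q-1-c$ have codimension $r_1+1$.

For each class, $e_1\ge d-2n$ and the other parts of $e$ are at most $2n$. So a vector $x$ in \eqref{eq:given-x} with $x_1<m$ satisfies
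\[
m(e_1-m)-f(x)\ge(m-x_1)(e_1-m-x_1-2n)\ge2n.
\]
There are at most $(m+1)^4$ such vectors. The subspaces with $x_1=m$ are the $m$-dimensional subspaces of the fixed space. Hence $T_P$ has $(1+o(1))\binom{e_1}m_q$ invariant subspaces of dimension at most $m$. Since $|\GL(m,q)|\binom{e_1}m_q\sim q^{me_1}$, the element $P$ contributes $(1+o(1))q^{-m(d-e_1)}$ to \eqref{eq:h}. Summing over $P$ and multiplying by $q-1$ gives the first term in the theorem. \qed

\end{document}
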